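\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}[section]
\newtheorem{lemmaA}[theoremA]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title{Static potentials and minimal boundaries of complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a static potential on a complete, non-compact, scalar-flat manifold with compact minimal boundary vanishes on the boundary, unless the manifold is a product half-cylinder. There is no condition at infinity or on the sign of the potential, and the boundary need not be outermost or stable. The same holds for negative scalar curvature if the potential is not integrable. Examples show that these hypotheses cannot be dropped. We also show that closed minimal hypersurfaces lie in the zero set of the potential, and we classify the case in which one end is asymptotically flat.
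\end{abstract}
\maketitle

This paper concerns the question of when a static potential has to vanish on a minimal boundary. Huang, Martin, and Miao \cite[Theorem 1]{HMM} proved that it does if the manifold is asymptotically flat and contains no other closed minimal hypersurface. In dimensions $n\ge 8$ they also require the boundary to be locally area minimizing. We remove all three assumptions.

Terminology is collected in Appendix~\ref{app:complete} and Appendix~\ref{app:static}. Manifolds are connected and of dimension $n\ge 3$, and metrics are smooth up to the boundary. Recall that a metric $g$ with a static potential has constant scalar curvature $R_g$.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete manifold with compact minimal boundary, and let $V$ be a static potential on $M$. Assume that either
\begin{enumerate}
\item[(a)] $R_g=0$ and $M$ is non-compact, or
\item[(b)] $R_g<0$ and $V\notin L^1(M)$.
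\end{enumerate}
Then $V=0$ on $\partial M$, unless $(M,g)$ is a Riemannian product $\partial M\times[0,\infty)$ and $V$ depends only on the second factor.
\end{theorem}

The exception occurs: take $V=1+r$ on a flat half-cylinder $T^{n-1}\times[0,\infty)$. The conclusion is false in general if $M$ is compact, if $\partial M$ is non-compact, if $R_g>0$, or if $R_g<0$ and $M$ is only assumed to be non-compact. See Section~\ref{sec:examples}.

For constant $V$ the metric is Ricci flat, and Theorem~\ref{thm:main} is a case of the splitting theorem of Kasue \cite{Kasue}; see also \cite{CK}. For non-constant $V$, the earlier results known to us control the geometry at infinity. Miao \cite{Miao} treated asymptotically flat three-manifolds with minimal boundary and $V\to1$. Carrasco and Mars \cite{CM} and Mars and Reiris \cite{MR} extended his theorem to the exterior region of asymptotically flat Killing initial data with outer trapped boundary. The splitting theorems of Borghini and Fogagnolo \cite{BF} apply to the larger class of substatic manifolds. They assume that $V$ is positive in the interior and zero on the boundary, and they impose conditions on the ends, such as completeness of both $V^{-2}g$ and $V^2g$. In Theorem~\ref{thm:main}, the zero set of $V$ is a priori allowed to be non-compact, to have infinitely many components, and to cross $\partial M$.

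Our method also locates all closed minimal hypersurfaces.

\begin{theorem}\label{thm:closed}
Let $(M,g)$ be a complete non-compact manifold without boundary, with $R_g\le0$, and let $V$ be a static potential on $M$. Then every closed immersed minimal hypersurface lies in $V^{-1}(0)$, unless $(M,g)$ is covered by a Riemannian product $\Sigma\times\R$ with $\Sigma$ closed.
\end{theorem}

Galloway and Miao \cite[Theorem 3.1]{GM} showed that, in an asymptotically flat manifold, a closed embedded minimal hypersurface cannot enter an unbounded component of $\{V\neq0\}$.

In the setting of \cite{HMM}, we can combine Theorem~\ref{thm:main} with the uniqueness of static black holes to obtain a classification. Three-dimensional results of this kind are in \cite{Miao,MT,GM}.

\begin{corollary}\label{cor:AF}
Let $(M,g)$ be a complete manifold whose boundary is empty, or compact and minimal. Suppose that at least one end is asymptotically flat and that $M$ has a static potential $V$. Then $(M,g)$ is Euclidean space, the two-ended Schwarzschild manifold of positive mass, or its exterior half. In the last two cases $V$ is a multiple of the standard potential.
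\end{corollary}

The corollary depends on the positive mass theorem. Theorems~\ref{thm:main} and~\ref{thm:closed} do not.

\section{Proof of Theorem~\ref{thm:main}}

Put $\lambda=-R_g/(n-1)$, so that
\begin{equation}\label{eq:static}
\nabla^2V=(\Ric+\lambda g)V,\qquad \Delta V=\lambda V.
\end{equation}
We assume $\lambda\ge0$ throughout this section. A \emph{nodal domain} is a component of $\{V\ne0\}$, and $\mu$ denotes the measure $|V|\,dv_g$. Our sign convention is $H=\Div\nu$.

The proof has three parts. We first push the boundary to a hypersurface with $H<0$. We then show that the nodal domains near the boundary have finite total $\mu$-measure, and deduce that some nodal domain stays away from the boundary. Finally, we continue $M$ analytically into a complete manifold built from that domain, and there a maximum principle gives a contradiction.

The first lemma builds on \cite[Lemma 4 and Proposition 5]{HMM}, which go back to \cite{Miao} and \cite{Galloway}.

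\begin{lemma}\label{lem:collar}
Let $(\Omega,g)$ be a manifold, not necessarily complete, with a static potential $V$. Let $\Sigma$ be a compact minimal component of $\partial\Omega$ on which $V\not\equiv0$. Then one of the following holds.
\begin{enumerate}
\item Every neighborhood of $\Sigma$ contains a collar $W\cong\Sigma\times[0,1]$ of $\Sigma$ whose other boundary component has $H<0$ with respect to the normal pointing out of $W$.
\item In Fermi coordinates near $\Sigma$, we have $g=dr^2+h$ with $h$ independent of $r$, and $V$ depends only on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ point into $\Omega$, and let $J=-\Delta_\Sigma-|A|^2-\Ric(\nu,\nu)$ be the linearized mean curvature operator. If the first eigenvalue of $J$ is negative, we obtain (1) by pushing $\Sigma$ along a positive first eigenfunction. Suppose it is nonnegative. By \eqref{eq:JV},
\[
\int_\Sigma VJV=-\int_\Sigma|A|^2V^2\le0.
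\]
So $V|_\Sigma$ is a first eigenfunction, and we may assume $V>0$ near $\Sigma$. Let $\Sigma_t$ be the hypersurface at distance $t$ from $\Sigma$ in the metric $V^{-2}g$. By \eqref{eq:monotone}, its mean curvature satisfies
\begin{equation}\label{eq:Ht}
\frac HV(\cdot,t)=-\int_0^t|A|^2(\cdot,s)\,ds\le0.
\end{equation}

Suppose that $H\not\equiv0$ on $\Sigma_t$ for arbitrarily small $t$. Choose a function $\psi$ on such a $\Sigma_t$ whose critical points all lie in the open set $\{H<0\}$. This can be done by composing a Morse function with a diffeomorphism. For large $a$, the positive function $f=e^{a\psi}$ satisfies $Jf<0$ on the compact set $\{H=0\}$, where $J$ now refers to $\Sigma_t$. A small push of $\Sigma_t$ along $f\nu$ then has $H<0$ everywhere, and (1) holds.

Otherwise \eqref{eq:Ht} shows that $\Sigma_t$ is totally geodesic for all small $t$. Then $g=V^2dt^2+h$ with $h$ independent of $t$. For a vector field $X$ on $\Sigma$, the Codazzi equation and \eqref{eq:static} give
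\[
0=V\Ric(X,\partial_t)=\nabla^2V(X,\partial_t)=V\,X(\partial_t\log V).
\]
Hence $V=\phi v$, where $v=V|_\Sigma$ and $\phi$ depends only on $t$. Define $s$ by $ds=\phi\,dt$, so that $g=v^2ds^2+h$. The equation $\Delta V=\lambda V$ becomes
\[
\tfrac12\Delta_h(v^2)=\lambda v^2-\phi_{ss}/\phi .
\]
Let $c$ be the average of $v^2$ on $\Sigma$. Multiplying by $v^2-c$ and integrating over $\Sigma$, we get
\[
-\tfrac12\int_\Sigma|\nabla (v^2)|^2=\lambda\int_\Sigma(v^2-c)^2\ge0.
\]
Thus $v$ is constant, and (2) holds.
\end{proof}

We will have to work with unions of many overlapping copies of such collars. The next definition records the properties that we use.

\begin{definition}
Let $(M,g)$ be complete with a static potential $V$. A nonempty closed set $K\subset M$ containing a neighborhood of $\partial M$ is \emph{trapped} if the following hold.
\begin{enumerate}
\item[(T1)] For every $L$, the function $V$ is bounded on $\{d(\cdot,K)\le L\}$.
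\item[(T2)] There is $\delta>0$ with this property. Each point $p\in K\cap\overline{M\setminus K}$ lies on a small smooth hypersurface $P\subset K$, one side of which is contained in $K$ near $p$, and $H_P(p)\le-\delta|V(p)|$ with respect to the normal pointing away from that side.
\end{enumerate}
\end{definition}

As in \cite{Galloway,Brendle,GM}, we follow geodesics of $V^{-2}g$. We do not know in advance that this metric is complete, so the existence of minimizing geodesics is part of the next statement.

\begin{proposition}\label{prop:distance}
Let $K$ be trapped, and let $U$ be a nodal domain that meets $K$, with $V>0$ on $U$. Let $\rho$ be the distance from $K\cap U$ in $(U,\bar g)$, where $\bar g=V^{-2}g$. Then each $x\in U\setminus K$ is joined to $K\cap U$ by a $\bar g$-geodesic of length $\rho(x)$, and
\begin{equation}\label{eq:proper}
d(x,K)^2\le\frac{n-1}{\delta}\,\rho(x).
\end{equation}
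Moreover, every Lipschitz function $\varphi\ge0$ with compact support in $U\setminus K$ satisfies
\begin{equation}\label{eq:cheeger}
\delta\int_UV\varphi\le\int_UV\langle\nabla\rho,\nabla\varphi\rangle\le\int_U|\nabla\varphi| .
\end{equation}
Here $d$, the gradients, and the integrals all refer to $g$.
\end{proposition}

\begin{proof}
Suppose first that a minimizing unit speed $\bar g$-geodesic $\gamma:[0,\ell]\to U$ from $K\cap U$ to $x$ exists, so that $\ell=\rho(x)$. It meets $K$ only at $p=\gamma(0)$. Let $P\subset U$ be given by (T2). Since $P\subset K$, the geodesic also minimizes from $P$. It therefore leaves $P$ along the normal specified in (T2) and has no focal point on $[0,\ell)$.

Let $y(t)$ be the value of $H/V$ at $\gamma(t)$ for the $\bar g$-parallel hypersurfaces of $P$. By \eqref{eq:monotone},
\[
y'=-|A|^2\le-\frac{V^2}{n-1}\,y^2,\qquad y(0)\le-\delta .
\]
Hence $-1/\delta\le1/y<0$ and $(1/y)'\ge V^2/(n-1)$. It follows that $\int_0^\ell V^2\,dt\le(n-1)/\delta$. The $g$-length of $\gamma$ is $\int_0^\ell V\,dt$, so the Cauchy--Schwarz inequality gives \eqref{eq:proper} at $x$.

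We turn to existence. For $L>0$, let $C_L$ bound $|V|$ on $\{d(\cdot,K)\le L\}$, and set
\[
t_L=\inf\{\rho(z):z\in U,\ d(z,K)\ge L\},
\]
with $\inf\emptyset=\infty$. Suppose $\rho(x)<t_L$. The curves of a minimizing sequence for $\rho(x)$ eventually lie in $\{\rho<t_L\}$, where $V\le C_L$. Their $g$-lengths are therefore bounded, and they lie in a compact ball about $x$. Along a unit speed $\bar g$-curve,
\begin{equation}\label{eq:logV}
\Big|\frac{d}{dt}\log V\Big|\le|\nabla V|.
\end{equation}
So $V$ has a positive lower bound on these curves. They stay in a compact subset of $U$, and a minimizing geodesic exists.

It now suffices to show that $t_L\to\infty$. If $t_L<\infty$, take a curve in $U$ from $K$ to $\{d(\cdot,K)\ge L\}$ of $\bar g$-length less than $t_L+L/(2C_L)$. Let $x$ be its first point with $d(x,K)=L/2$. The rest of the curve has $\bar g$-length at least $L/(2C_L)$, so $\rho(x)<t_L$. Thus \eqref{eq:proper} holds at $x$, and $t_L\ge\delta L^2/(4(n-1))$.

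To prove \eqref{eq:cheeger}, let $x,\gamma,P$ be as in the first paragraph. Form $P_\epsilon\subset K$ by moving each point $z\in P$ near $p$ a distance $\epsilon\,d(z,p)^2$ into the side contained in $K$. Consider normal fields $Y$ along $\gamma$ with $Y(\ell)=0$. The index form of $P$ is nonnegative on them, and that of $P_\epsilon$ exceeds it by a positive multiple of $|Y(0)|^2$. Hence a $P_\epsilon$-Jacobi field with $Y(\ell)=0$ has $Y(0)=0$. Its initial condition then gives $Y'(0)=0$. So $x$ is not a focal point of $P_\epsilon$.

The normal exponential map of $P_\epsilon$ thus defines a smooth $\bar g$-distance function $\rho_\epsilon$ near $x$, with $\rho_\epsilon\ge\rho$ and $\rho_\epsilon(x)=\rho(x)$. The field $V\nabla\rho_\epsilon$ is the $g$-unit normal of its level sets. Since $H/V$ is nonincreasing along $\gamma$,
\[
\Div(V\nabla\rho_\epsilon)(x)\le(-\delta+O(\epsilon))\,V(x).
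\]
Therefore $\Div(V\nabla\rho)\le-\delta V$ on $U\setminus K$ in the barrier sense of Calabi \cite{Calabi}. It then holds in the viscosity sense, and so in the sense of distributions \cite{Ishii}. As $\rho$ is locally Lipschitz with $V|\nabla\rho|\le1$, this gives \eqref{eq:cheeger}.
\end{proof}

The first assertion below is a non-compact relative of Brendle's Heintze--Karcher inequality \cite{Brendle}. The second uses the linear volume growth argument of Calabi and Yau; see \cite{Yau}. We write $d_U$ for the length distance of $\overline U$, and $B^U_r(x)$ for its open balls.

\begin{proposition}\label{prop:finite}
Let $K$ be a compact trapped set, and let $\mathcal U$ be the union of the nodal domains that meet $K$. Then $\mu(\mathcal U)<\infty$. If $\lambda=0$, then $\mathcal U$ is bounded.
\end{proposition}

\begin{proof}
Let $U$ be one of these domains. We may assume $V>0$ on $U$. For $T>0$, we claim that
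\[
Y=\{x\in U:\rho(x)\le T,\ d(x,K)\ge1\}
\]
is compact. By \eqref{eq:proper}, the set $\{\rho\le T\}$ is bounded, so $|\nabla V|\le C$ on it. A minimizing $\bar g$-geodesic from $K\cap U$ to $x\in Y$ has $g$-length at least $1$, so $V\ge1/T$ somewhere on it. Then \eqref{eq:logV} gives $V(x)\ge e^{-CT}/T$, and the claim follows.

Let $\chi=\min\{1,(d(\cdot,K)-1)_+\}$, and use $\varphi=\chi\,(1-\rho/T)_+$ in the first inequality of \eqref{eq:cheeger}. The term in which the derivative falls on the second factor is nonpositive, so
\[
\delta\int_UV\chi\,(1-\rho/T)_+\le\int_U|\nabla\chi|.
\]
Let $T\to\infty$ and sum over $U$. Since $1-\chi$ has compact support, we obtain $\mu(\mathcal U)<\infty$.

Now let $\lambda=0$. The closure of $\{0<d(\cdot,K)\le1\}$ is a compact subset of the interior of $M$. Cover it by finitely many open sets, each of which is cut by $V^{-1}(0)$ into at most two pieces of intrinsic diameter less than $1$. Let $c>0$ be the least $\mu$-measure of these pieces.

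Let $x\in U\subset\mathcal U$, and suppose that $L=d_U(x,K\cap\overline U)>2$. The ball $B^U_L(x)$ misses $K$, so it misses $\partial M$. Let $z$ be the point at distance $L-1$ from $x$ on a shortest path in $\overline U$ to $K$. By Lemma~\ref{lem:BG}(1), $z\in U$. Hence $B_1^U(z)$ contains one of the pieces, and it lies in $B^U_L(x)\setminus B^U_{L-2}(x)$. Lemma~\ref{lem:BG}(2) gives
\[
c\le\Big(1-\Big(\frac{L-2}{L}\Big)^{n+1}\Big)\mu(B_L^U(x))\le\frac{2(n+1)}{L}\,\mu(\mathcal U).
\]
This bounds $d(x,K)\le L$ independently of $x$ and $U$.
\end{proof}

Next we prove a maximum principle in which $K$ may be non-compact. For the general method of deriving such principles from volume growth, see \cite{PRS}.

\begin{proposition}\label{prop:max}
Suppose that $\partial M=\emptyset$ and that $K$ is trapped. If a nodal domain $U$ meets $K$, then
\[
\sup_U|V|=\sup_{U\cap K}|V|.
\]
In particular, if the restriction of $|V|$ to $K$ attains a positive maximum, then $V$ is constant.
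\end{proposition}

\begin{proof}
Assume $V>0$ on $U$, and put $b=\sup_{U\cap K}V\in(0,\infty)$. Fix $x_0\in U$ and write $B_r=B_r^U(x_0)$. For $c>b$ and $r\ge2$, define on $U$
\[
w=(V-c)_+,\qquad\zeta=\big(1-d_U(x_0,\cdot)/r\big)_+ .
\]
The product $w\zeta$ has compact support in $U\setminus K$. Let $k\ge2$. Testing $\Delta V=\lambda V$ against $w\zeta^{2k}$ gives
\begin{equation}\label{eq:energy}
\int|\nabla(w\zeta^k)|^2+\lambda\int Vw\zeta^{2k}=\int w^2|\nabla\zeta^k|^2\le\frac{k^2}{r^2}\int w^2\zeta^{2k-2}.
\end{equation}
Let $I=\int Vw^2\zeta^{2k}$. We apply \eqref{eq:cheeger} to $\varphi=w^2\zeta^{2k}$, and then use \eqref{eq:energy} and H\"older's inequality:
\[
\delta I\le2\|w\zeta^k\|_{L^2}\|\nabla(w\zeta^k)\|_{L^2}\le\frac{2k}r\int w^2\zeta^{2k-2}
\le\frac{2k}{r}\,I^{1-1/k}\Big(\int_{B_r\cap U}w^2V^{1-k}\Big)^{1/k}.
\]
Since $w^2V^{1-k}\le c^{2-k}V$, it follows that
\begin{equation}\label{eq:I}
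\int Vw^2\zeta^{2k}\le c^2\Big(\frac{2k}{c\delta r}\Big)^k\mu(B_r).
\end{equation}

If $\lambda=0$, then $\mu(B_r)\le Cr^{n+1}$ by Lemma~\ref{lem:BG}. Taking $k=n+2$ and $r\to\infty$, we get $w\equiv0$. As $c>b$ was arbitrary, $V\le b$ on $U$.

If $\lambda>0$, then $\mu(B_r)\le Ce^{ar}$ with $a=\sqrt{n\lambda}$. Take $k=r$, so that $\zeta^{2k}\to e^{-2d_U(x_0,\cdot)}$ as $r\to\infty$. By \eqref{eq:I} and Fatou's lemma, $w\equiv0$ when $c>\max\{b,2e^a/\delta\}$. Thus $V^*=\sup_UV$ is finite. Suppose $V^*>b$, and take $c=V^*-\epsilon>b$ with $0<\epsilon<\lambda be^{-a}$. Now $w\le\epsilon$, so $Vw\ge bw^2/\epsilon$. Then \eqref{eq:energy} with $k=r$ gives
\[
\frac{\lambda b}{\epsilon}\int w^2\zeta^{2r}\le\int w^2\zeta^{2r-2}\le\Big(\int w^2\zeta^{2r}\Big)^{1-1/r}\Big(\frac{\epsilon^2}{b}\mu(B_r)\Big)^{1/r}.
\]
Therefore $\int w^2\zeta^{2r}\le C'(\epsilon e^a/(\lambda b))^r\to0$. So $w\equiv0$, which contradicts $c<V^*$.

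For the last assertion, let $U$ be the nodal domain that contains the maximum point. The subharmonic function $|V|$ attains its supremum over $U$, so it is constant on $U$. Then $U$ is closed, and $U=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $V\not\equiv0$ on $\partial M$. It suffices to prove the splitting when $V$ does not vanish identically on any component of $\partial M$. Indeed, if it vanishes on some components, we can double $M$ along them by Lemma~\ref{lem:analytic}. The double falls under this special case and has disconnected boundary, which the splitting excludes.

\medskip
\noindent\emph{Step 1: the product case.}
Suppose that alternative (2) of Lemma~\ref{lem:collar} holds at a component $\Sigma$ of $\partial M$. Let $\Phi$ be the normal exponential map of $\Sigma$. Let $\ell\in(0,\infty]$ be maximal such that $\Phi$ is defined on $\Sigma\times(0,\ell)$ and maps it into the interior of $M$. By Lemma~\ref{lem:analytic}, $\Phi^*g$ and $\Phi^*V$ are analytic in $r\in(0,\ell)$. So $\Phi^*g=dr^2+h$ on $\Sigma\times[0,\ell)$, and $\Phi^*V$ depends only on $r$.

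If $\ell<\infty$, then $\Phi$ extends to $r=\ell$ by completeness, and $\Phi(\cdot,\ell)$ is a totally geodesic immersion that touches $\partial M$. By the strong maximum principle, its image lies in $\partial M$. The compact set $\Phi(\Sigma\times[0,\ell])$ is then open in $M$. So $M$ is compact, which neither (a) nor (b) allows.

Hence $\ell=\infty$. The map $\Phi$ is a local isometry of complete manifolds that takes boundary to boundary and interior to interior, so it is a covering. Points of $\Sigma$ have a single preimage. Thus $\Phi$ is an isometry, as required.

From now on, assume that alternative (2) fails at every component of $\partial M$. We derive a contradiction.

\medskip
\noindent\emph{Step 2: a complete model.}
Lemma~\ref{lem:collar} gives disjoint collars of the boundary components, and their union $K$ is a compact trapped set. Let $\mathcal U$ be as in Proposition~\ref{prop:finite}. In case (a), $\mathcal U$ is bounded, while $\{V\ne0\}$ is dense in the non-compact manifold $M$. In case (b), $\mu(\mathcal U)<\infty=\mu(M)$. In either case, some nodal domain $U$ is disjoint from $K$.

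The closure $\overline U$ is a smooth domain in the interior of $M$, and $V$ vanishes on its nonempty boundary. Let $(N,g_N)$ be the universal cover of the double of $\overline U$. By Lemma~\ref{lem:analytic}, $N$ is a complete analytic manifold without boundary. The odd extension of $V|_{\overline U}$ lifts to a \emph{non-constant} static potential $V_N$ on $N$. Let $G$ be the group of isometries of $N$ that preserve $V_N$. It is closed in the isometry group, so it acts properly.

\medskip
\noindent\emph{Step 3: developing $M$ into $N$.}
Let $\pi:\widetilde M\to M$ be the universal cover. A small ball in $U$ lifts to both $\widetilde M$ and $N$. By Theorem~\ref{thm:continuation}, the isometry between the two lifts extends to a local isometry
\[
F:\operatorname{Int}\widetilde M\to N,
\]
and $V_N\circ F=V\circ\pi$ by analyticity. For a deck transformation $\sigma$, the map $F\circ\sigma\circ F^{-1}$, defined on a small ball, extends in the same way to an isometry $\hat\sigma$ of $N$. By analyticity,
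\begin{equation}\label{eq:equivariant}
\hat\sigma\in G,\qquad F\circ\sigma=\hat\sigma\circ F .
\end{equation}

Fix a component $\Sigma$ of $\partial M$, and let $\widetilde\Sigma=\pi^{-1}(\Sigma)$. Using Fermi coordinates $\widetilde\Sigma\times[0,r_0]$ in $\widetilde M$, define
\[
\Psi:\widetilde\Sigma\times\R\to N,\qquad\Psi(z,r)=\exp_{F(z,r_0)}\big((r-r_0)\,dF(\partial_r)\big).
\]
This smooth map agrees with $F$ for $0<r\le r_0$ and has the equivariance \eqref{eq:equivariant}. Hence $\Psi^*g_N=dr^2+h_r$ and $\Psi^*V_N$ descend to $\Sigma\times\R$. They are analytic in $r$, and they equal $g$ and $V$ for $0\le r\le r_0$. Since $\Sigma$ is compact, there is $\epsilon>0$ such that $h_r$ is positive definite for $|r|<\epsilon$. In that range $\Psi$ is a local isometry. We have thus extended $g$ and its static potential across $\Sigma$.

\medskip
\noindent\emph{Step 4: a trapped set in $N$.}
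Alternative (2) of Lemma~\ref{lem:collar} fails on the side $r\ge0$. By analyticity in $r$, it also fails on the side $r\le0$. Applying the lemma to both sides, we get a compact neighborhood $W\subset\Sigma\times(-\epsilon,\epsilon)$ of $\Sigma\times\{0\}$ whose boundary has $H<0$ for the outward normal. Choose $\delta>0$ with $H\le-\delta|V|$ on $\partial W$.

Let $\widetilde W\subset\widetilde\Sigma\times\R$ be the preimage of $W$, and let $Q\subset\widetilde W$ be a compact set that projects onto $W$. By equivariance,
\[
K':=G\cdot\Psi(\widetilde W)=G\cdot\Psi(Q).
\]
This set is closed because $G$ acts properly. Its closed $L$-neighborhood is the $G$-orbit of a compact set, so (T1) holds. Since $\Psi$ is an open map near $\widetilde W$, each boundary point of $K'$ has the form $\alpha(\Psi(z))$ with $\alpha\in G$ and $z\in\partial\widetilde W$. The image under $\alpha\circ\Psi$ of a small piece of $\partial\widetilde W$ around $z$ verifies (T2).

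Thus $K'$ is trapped. On $K'$, the function $|V_N|$ attains the maximum value $\max_W|V|>0$. By Proposition~\ref{prop:max}, $V_N$ is constant. This contradicts Step 2.
\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}

Here the manifold is already complete on both sides of the hypersurface, so no developing map is needed.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\Sigma\to M$ be a closed connected minimal immersion along which $V\not\equiv0$. After passing to a double cover of $\Sigma$ if necessary, we have a unit normal field. Let $\Psi:\Sigma\times\R\to M$ be the normal exponential map. It is a local diffeomorphism near $\Sigma\times\{0\}$, and we apply Lemma~\ref{lem:collar} to $(\Psi^*g,\Psi^*V)$ on each side.

If alternative (2) holds on one side, then $\Psi^*g=dr^2+h$ for all $r\in\R$, by analyticity. So $\Psi$ is a local isometry from a complete product, and hence a covering.

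Otherwise there is a compact neighborhood $W$ of $\Sigma\times\{0\}$ whose boundary has $H<0$ for the outward normal. As in Step 4 above, $\Psi(W)$ is a compact trapped set on which $|V|$ has a positive maximum. By Proposition~\ref{prop:max}, $V$ is constant. Then $\lambda=0$ by \eqref{eq:static}, and $M$ is a single nodal domain. Proposition~\ref{prop:finite} shows that $M$ is compact, a contradiction.
\end{proof}

\section{Applications and examples}

\subsection{Manifolds with an asymptotically flat end}

We use the uniqueness of static black holes in the following form. \emph{Suppose that a manifold with nonempty boundary is the union of a compact set and one asymptotically flat end. If it has a static potential that is zero on the boundary and tends to $1$ at infinity, then it is the exterior half of a Schwarzschild manifold of positive mass.}

This is due to Bunting and Masood-ul-Alam \cite{BM} for $n=3$. The extension to higher dimensions \cite{Hwang,GIS} rests on the positive mass theorem, for which see \cite{SY,BW}. Under the decay assumed here, it also follows from the equality case of the mass--capacity inequality \cite[Theorem 1.1]{Bi}, applied to the double with capacity potential $(1+V)/2$.

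\begin{proof}[Proof of Corollary~\ref{cor:AF}]
Because of the asymptotically flat end $E$, we have $R_g=0$, and $M$ is neither compact nor a half-cylinder. By Theorem~\ref{thm:main}, $V=0$ on $\partial M$. Let $D$ be the double of $M$, with the odd extension of $V$. If $\partial M=\emptyset$, let $D=M$. By \cite[Proposition B.4]{HMM}, after we rescale $V$ and rotate the chart, one of the following two cases occurs on $E$.

\medskip
\noindent\emph{Case 1: $V=x^n+o(|x|)$ and $dV=dx^n+o(1)$.}
Far out in $E$, the zero set of $V$ is a connected graph over $\{x^n=0\}$. On this graph $|\nabla V|$ is constant, so it equals $1$. Let $p$ be a point of the graph, and let $U$ be the nodal domain in $D$ that contains the region above it. Put
\[
\omega=\int_{\{|x|<1,\ x^n>0\}}x^n\,dx,
\]
so that $2\pi\omega$ is the volume of the unit ball in $\R^{n+1}$.

By Lemma~\ref{lem:BG}, the ratio $r^{-n-1}\mu(B^U_r(p))$ is nonincreasing. It tends to $\omega$ as $r\to0$, because $|\nabla V(p)|=1$. On each cone $\{x^n\ge\epsilon|x|\}$ in $E$, radial segments show that $d_U(p,x)\le(1+o(1))|x|$. So the limit of the ratio as $r\to\infty$ is at least $\omega$. Hence $\mu(B_r^U(p))=\omega r^{n+1}$ for all $r$.

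By Lemma~\ref{lem:analytic}, $g+V^2d\tau^2$ with $\tau\in\R/2\pi\mathbb Z$ is a smooth Ricci flat metric near the axis point $p$. Its small balls about $p$ have volume $2\pi\mu(B^U_r(p))$, which is the Euclidean value. By the equality case of Bishop's inequality, it is flat near $p$. The slices $\{\tau=\text{const}\}$ are totally geodesic, so $g$ is flat on an open set, and hence everywhere by analyticity. A complete flat manifold with Euclidean volume growth is $\R^n$, so $D=\R^n$. Now $V$ is affine, and its zero set has no compact component. Thus $\partial M=\emptyset$ and $M=\R^n$.

\medskip
\noindent\emph{Case 2: $V\to1$ and $|\nabla V|=O(|x|^{1-n})$.}
Choose $r$ so large that $V>0$ on $E_r=\{|x|\ge r\}\subset E$, and that $H+\partial_\nu\log V\ge c>0$ on $S_r=\partial E_r$ for the normal pointing to infinity. Let $U$ be the nodal domain in $D$ that contains $E_r$.

Let $x\in U\setminus E_r$. By Lemma~\ref{lem:BG}(1), a shortest path in $\overline U$ from $S_r$ to $x$ is a geodesic in $U$. It leaves $S_r$ along $-\nu$ and has no focal point before $x$. Along it, the quantity $\theta$ in \eqref{eq:riccati} satisfies $\theta(0)\le-c$ and $\theta'\le-\theta^2/n$. So its length is at most $n/c$. Therefore $\overline U$ is the union of $E_r$ and a compact set.

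If $\partial U=\emptyset$, then $U=D$, and $V\equiv1$ by the maximum principle. So $\partial M=\emptyset$ and $g$ is Ricci flat, and the Bishop--Gromov theorem gives $M=\R^n$.

Otherwise $\overline U$ is an exterior Schwarzschild manifold by black hole uniqueness, and the maximum principle identifies $V|_U$ with the standard potential. By Theorem~\ref{thm:continuation}, the universal cover of $D$ is the two-ended Schwarzschild manifold, and $V$ lifts to the standard potential. The set where that potential is positive is connected, so it is the full preimage of $U$. As $U$ is simply connected, the covering is trivial. Thus $D$ is the two-ended Schwarzschild manifold, and $M$ is $D$ or one half of it.
\end{proof}

\subsection{The hypotheses of Theorem~\ref{thm:main}}\label{sec:examples}

In each example below, $M$ is complete with minimal boundary, $V\not\equiv0$ on $\partial M$, and $M$ is not a product half-cylinder.

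\begin{example}[Compact manifold, or non-compact boundary]
Let $V=1$. Let $M$ be either a region of a flat three-torus bounded by the Schwarz P surface, or a region of $\R^3$ bounded by a catenoid. Products with flat tori give examples in every dimension.
\end{example}

\begin{example}[Positive scalar curvature]
For small $m>0$, consider the Schwarzschild--de~Sitter metric $g_m=dr^2+f(r)^2g_{S^{n-1}}$ on $\R\times S^{n-1}$. Here $f$ is the smooth, positive, non-constant periodic solution of
\[
(f')^2=1-f^2-2mf^{2-n}
\]
with a maximum at $r=0$. The scalar curvature is $n(n-1)$, and $V=f'$ is a static potential.

As $m\to0$, the metrics $g_m$ converge smoothly on compact subsets of $\{|r|<\pi/2\}$ to the round metric on $S^n\setminus\{\pm e_1\}\subset\R^2\times\R^{n-1}$. All of them are invariant under the group $O(n-1)$ acting on the second factor. The Clifford hypersurface
\[
\{x\in S^n: x_1^2+x_2^2=1/(n-1)\}
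\]
is minimal and invariant. Its Jacobi operator $-\Delta-2(n-1)$ has the eigenvalues $(n-1)(j^2-2)$, $j=0,1,2,\dots$, on invariant functions. None of these is zero. By the implicit function theorem, there is a nearby $g_m$-minimal hypersurface for small $m$.

Let $M$ be the complement in $\R\times S^{n-1}$ of the bounded open region that it encloses. Then $M$ has two ends, $V\notin L^1(M)$, and $V$ changes sign on $\partial M$.
\end{example}

\begin{example}[Negative scalar curvature with integrable potential]
Let $(S,h)$ be a closed hyperbolic surface. On $M=[0,\infty)\times S\times S$, consider
\[
g=dr^2+e^{2a(r)}h+e^{2b(r)}h,\qquad V=\exp\int_0^rw(s)\,ds,
\]
and put $\theta=w+2a'+2b'$. The equations \eqref{eq:static} with $\lambda=1$ reduce to the system
\[
w'+\theta w=1,\qquad a''+\theta a'=1-e^{-2a},\qquad b''+\theta b'=1-e^{-2b},
\]
together with the constraint
\[
Q:=\theta'+w^2+2(a')^2+2(b')^2-1=0.
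\]
Differentiating $Q$ and using the system gives $Q'=-2\theta Q$.

The system has an equilibrium at $w=-1$, $a=b=a'=b'=0$, with eigenvalues $2,2,2,-1,-1$. Its stable manifold is two-dimensional, and $(a',b')$ are local coordinates on it. Take a solution in the stable manifold with $a'(0)=-b'(0)\ne0$. Along this solution $\theta\to-1$ and $Q\to0$, which forces $Q\equiv0$.

We obtain a complete non-compact five-manifold with $R_g=-4$ and a positive static potential $V\in L^1(M)$. Its boundary is minimal but not totally geodesic.
\end{example}

\appendix
\section{Complete manifolds}\label{app:complete}

A Riemannian manifold, with or without boundary, is \emph{complete} if it is complete as a metric space. Its closed bounded subsets are then compact. For a hypersurface with unit normal $\nu$, we set $A=\nabla\nu$ and $H=\operatorname{tr}A$. Under a variation with velocity $f\nu$, the derivative of $H$ is
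\[
Jf=-\Delta_\Sigma f-(|A|^2+\Ric(\nu,\nu))f.
\]

An end is \emph{asymptotically flat} if $R_g$ is integrable on it and it has a chart onto the complement of a ball in $\R^n$ in which
\[
|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x|^2|\partial^2g_{ij}|=O(|x|^{-q})
\]
for some $q>(n-2)/2$. The \emph{two-ended Schwarzschild manifold} of mass $m>0$ is $\R^n\setminus\{0\}$ with the metric $(1+u)^{4/(n-2)}\delta_{ij}$, where $u=\frac m2|x|^{2-n}$. Its \emph{standard potential} is $(1-u)/(1+u)$, and its \emph{exterior half} is $\{u\le1\}$.

\begin{theoremA}[{\cite[Chapter VI, Section 6]{KN}}]\label{thm:continuation}
Let $X$ and $N$ be real analytic Riemannian manifolds of the same dimension, without boundary. Suppose that $X$ is simply connected and $N$ is complete. Then each local isometry from a connected open subset of $X$ to $N$ extends uniquely to a local isometry $X\to N$. If both manifolds are complete and simply connected, the extension is an isometry.
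\end{theoremA}

\section{Static potentials}\label{app:static}

A \emph{static potential} is a smooth function $V\not\equiv0$ with $\nabla^2V-(\Delta V)g-V\Ric=0$. If one exists, then $R_g$ is constant, and the equation is equivalent to \eqref{eq:static}. In the interior, $V^{-1}(0)$ is a totally geodesic hypersurface, and $|\nabla V|$ is a positive constant on each of its components. See \cite{Corvino} and \cite[Lemma 2.1]{GM}.

\begin{lemmaA}[{Chru\'sciel \cite[Sections 3 and 4]{Chrusciel}}]\label{lem:analytic}
A metric $g$ and its static potential $V$ are real analytic in the interior, including across $V^{-1}(0)$. Let $Z$ be an interior hypersurface or a boundary component on which $V=0$ and $|\nabla V|=\kappa$. In Fermi coordinates $g=dr^2+h_r$ near a point of $Z$, both $h_r$ and $V/r$ are analytic functions of $r^2$ and the coordinates on $Z$. On one side of $Z$, the metric $g+\kappa^{-2}V^2d\tau^2$, $\tau\in\R/2\pi\mathbb Z$, closes up smoothly with axis $Z$ and is Einstein with constant $-\lambda$.
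\end{lemmaA}

In particular, reflection across the zero set is a local isometry that changes the sign of $V$. If a manifold is doubled along boundary components on which $V=0$, the doubled metric is analytic across them, and the odd extension of $V$ is a static potential.

\begin{lemmaA}[{Galloway \cite{Galloway}; see also \cite{Brendle}}]
On a two-sided hypersurface,
\begin{equation}\label{eq:JV}
JV=H\,\partial_\nu V-|A|^2V .
\end{equation}
Where $V>0$, the parallel hypersurfaces for the metric $V^{-2}g$ satisfy
\begin{equation}\label{eq:monotone}
\frac{\partial}{\partial t}\Big(\frac HV\Big)=-|A|^2,
\end{equation}
with $H$ and $A$ computed in $g$.
\end{lemmaA}

\begin{proof}
By \eqref{eq:static},
\[
\Delta_\Sigma V=\Delta V-\nabla^2V(\nu,\nu)-H\partial_\nu V=-\Ric(\nu,\nu)V-H\partial_\nu V,
\]
which gives \eqref{eq:JV}. The parallel hypersurfaces move with velocity $V\nu$. So $\partial_tH=JV$ and $\partial_tV=V\partial_\nu V$, and \eqref{eq:monotone} follows.
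\end{proof}

Now consider parallel hypersurfaces for $g$ itself, along a normal geodesic on which $V\neq0$. Put $\theta=H+V'/V$. We have $H'=-|A|^2-\Ric(\nu,\nu)$ and $V''/V=\Ric(\nu,\nu)+\lambda$. Hence
\begin{equation}\label{eq:riccati}
\theta'=\lambda-|A|^2-(V'/V)^2\le\lambda-\theta^2/n .
\end{equation}
This inequality underlies the weighted volume comparison of Qian \cite{Qian}. We check that the comparison holds on a nodal domain, although the weight vanishes on its boundary.

\begin{lemmaA}\label{lem:BG}
Let $(M,g)$ be complete with a static potential $V$, and suppose $\lambda\ge0$. Let $U$ be a nodal domain.
\begin{enumerate}
\item A shortest path in $\overline U$ that starts in $U$ and avoids $\partial M$ is a geodesic. It lies in $U$, except possibly for its endpoint.
\item If $x\in\overline U$ and $B_L^U(x)\cap\partial M=\emptyset$, then $\mu(B^U_r(x))/v(r)$ is nonincreasing for $0<r\le L$. Here $v(r)=r^{n+1}$ if $\lambda=0$, and $v(r)=\int_0^r\sinh^n(s\sqrt{\lambda/n})\,ds$ if $\lambda>0$.
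\end{enumerate}
\end{lemmaA}

\begin{proof}
Near a point of $\overline U\setminus U$ in the interior of $M$, the reflection folds a neighborhood onto its part in $\overline U$ without changing lengths. A shortest path in $\overline U$ is therefore locally shortest in $M$, so it is a geodesic. If it met $V^{-1}(0)$ before its endpoint, it would be tangent to this totally geodesic hypersurface, and would lie entirely in it. This proves (1).

For (2), suppose first that $x\in U$. Shortest paths in the closed set $\overline U$ exist by the Arzel\`a--Ascoli theorem. By (1), each point of $U\cap B^U_L(x)$ is reached from $x$ by a $d_U$-minimizing geodesic in $U$. In polar coordinates about $x$, the logarithmic radial derivative of the density of $\mu$ is $\theta$, and $\theta=(n-1)/r+O(1)$ as $r\to0$.

The function $v''/v'=n/r+O(r)$ satisfies \eqref{eq:riccati} with equality, so $\theta\le v''/v'$. Extend the density by zero from the time at which the geodesic leaves $U$ or stops minimizing. Its ratio to $v'$ is then nonincreasing in each direction, and integration gives (2). For $x\in\overline U\setminus U$, approximate $x$ by points of $U$.
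\end{proof}

\end{document}
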